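# Zero is the only highly degenerate eigenvalue of Barabási–Albert networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectra of many networks have a sharp peak at zero, which is usually attributed to duplicated nodes. We ask where such a peak can occur in the Barabási–Albert network with $N$ nodes and $m\ge3$ links per new node. We prove that, with high probability, every nonzero eigenvalue has multiplicity at most three, and all but $N^{3/4+o(1)}$ of them are simple. No eigenvector is supported on $o(N)$ nodes, so small duplications do not occur. For $m=3$, zero nevertheless has multiplicity proportional to $N$.

---

The eigenvalues of a network record features of its wiring that degree statistics miss, and repeated eigenvalues are among the most visible. Biological and technological networks show a large degeneracy at zero, which has been linked to nodes of low degree [1] and to gene duplication [2]. Yadav and Jalan [3] related it to complete duplication (two equal rows of the adjacency matrix) and partial duplication (two equal sums of rows). In Barabási–Albert (BA) networks [4] with 7321 nodes and mean degree near six, they counted 110 zero eigenvalues and no complete duplicates. Their study does not say why degeneracy should single out zero, or whether local duplication accounts for it.

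Rigorous results on the zero eigenvalue of sparse random graphs mainly concern Erdős–Rényi graphs, their cores and the configuration model [5–7]. Simplicity of the whole spectrum has been proved for random graphs whose degrees grow with $N$ [8,9]. Bounded mean degree is different: in preferential attachment trees ($m=1$), every eigenvalue of a finite tree has multiplicity of order $N$ [10]. Salez [11] expressed such atoms through the geometry of the local limit, an approach that cannot see multiplicities below order $N$. In this work we bound all nonzero multiplicities of the BA network by a constant. We know of no earlier bound of this kind for the model.

We use the sequential BA model [12]. Nodes 1 and 2 are joined by $m$ links. Each node $v=3,\dots,N$ then sends $m$ links, one at a time, to older nodes chosen with probability proportional to their current degrees. The links sent by a node are its *stubs*. Degrees count repeated links, while the adjacency matrix is

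$$A_{uv}=\begin{cases}1&\text{if $u$ and $v$ are linked,}\\0&\text{otherwise.}\end{cases}$$

We write $[k]=\{1,\dots,k\}$, and "whp" means with probability tending to one as $N\to\infty$.

**Theorem.** Fix $m\ge3$.

(a) Whp every nonzero eigenvalue of $A$ has multiplicity at most 3, and at most $N^{3/4}\log^5N$ of them are not simple.

(b) For any sequence $\eta_N\to0$, whp every eigenvector of $A$ has more than $\eta_NN$ nonzero entries. In particular, there is no complete or partial duplication involving at most $\eta_NN$ nodes.

(c) If $m=3$, whp zero has multiplicity at least $0.004N$.

Part (a) is the main result, and (c) shows that zero must be excluded from it. We first exclude small supports, then use the local limit to bound multiplicities after the oldest nodes have been deleted, and finally restore those nodes one at a time. Using nodes of high degree to raise the rank is an idea of Ferber, Kwan, Sah and Sawhney [6], building on [13]. In the BA model, deleting a hub reveals which nodes have lost a stub. We therefore have to show that eigenvectors do not avoid those nodes, which takes an induction over scales.

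Two descriptions of the model are needed. Let $\psi_1=1$, and let $\psi_v\sim\mathrm{Beta}(m,(2v-3)m)$, $v\ge2$, be independent. Put

$$F_k=\prod_{v=k+1}^N(1-\psi_v),\qquad \phi_v=F_v-F_{v-1}=\psi_vF_v,\qquad g_v=v\psi_v .$$

Given the $\psi_v$, the stubs are independent, and a stub of $u$ lands on $v<u$ with probability $\phi_v/F_{u-1}$ [12, Theorem 2.1]. Fix $\zeta>0$. By [12, Lemma 3.1], there is $C_0$ such that, with probability at least $1-\zeta$,

$$C_0^{-1}\sqrt{k/N}\le F_k\le C_0\sqrt{k/N}\qquad(1\le k\le N).\tag{1}$$

Since $\zeta$ is arbitrary, we may ignore outcomes violating (1), and "whp" is understood in this sense from now on. Constants $c,C$ may depend on $m$ and $\zeta$, but not on $N$ or on the parameter $\varepsilon$ introduced below. For $v\ge2$, the density of $g_v$ is at most $Cx^{m-1}e^{-x}$, so

$$\mathbb E\,[g_v^{\,r}e^{-tg_v}]\le C^{r+1}r!\,(1+t)^{-m-r}\qquad(t\ge0).\tag{2}$$

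For $v=1$, the same bound holds with exponent $-r$.

The second description is local. Give node $v$ the position $y=\sqrt{v/N}$. The network with these positions converges locally in probability to the Pólya point tree [12,14], defined as follows.

- The root $o$ has position density $2y$ on $(0,1]$.
- A node at $y$ has $m$ older neighbours, uniform on $(0,y)$. Its younger neighbours form a Poisson process of rate $\gamma/y$ on $(y,1]$, where $\gamma\sim\Gamma(m)$.
- A node reached from an older node has only $m-1$ further older neighbours. A node reached from a younger node has $\gamma\sim\Gamma(m+1)$.

The tree is unimodular, so it obeys the mass transport principle [15], and its mean degree is $2m$. Hence, for every $\eta_1>0$, there is $\eta>0$ such that whp any $\eta N$ nodes have total degree at most $\eta_1N$. Also, positive fractions of the nodes have exactly $m$ and exactly $m+1$ neighbours.

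We begin with small supports. Put $K=\lceil\log^2N\rceil$. For a set $S$ of total degree $D$, let $q=2D+K$. Call a node $v\notin S$ *exposed* if $v>q$, it has exactly one link to $S$, and it has no link to $[q]\setminus S$.

**Lemma 1.** There is $\eta_1>0$ such that whp every nonempty $S$ with $D\le\eta_1N$ has more than $D/10$ exposed nodes.

*Proof.* By (1), a stub of $u$ lands on $v$ with probability at most $Cg_v/\sqrt{uv}$, and in $[q]$ with probability at most $C\sqrt{q/u}$. Also $\phi_v\ge cg_v/\sqrt{vN}$.

Fix $S$ and the degrees $d_u$ of its nodes, and let $r_u$ be the number of stubs landing on $u$. We describe a violation by listing the links that touch $S$. For a stub of $S$ landing in $[q]\setminus S$, we record only that fact. For each unexposed outside node $v>q$ with exactly one link to $S$, we also record one stub of $v$ landing in $[q]\setminus S$.

At most $2D$ stubs are recorded. At least $N$ other stubs belong to nodes above $N/2$ and must miss $S$. This has probability at most $\prod_{u\in S}e^{-t_ug_u}$, for some $t_u\ge0$ with $1+t_u\ge c\sqrt{N/u}$. Averaging with (2), the probability of a description is at most $C^D$ times the product of the following factors:

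- $r_u!\,N^{-d_u/2}$ for each $u\in S$;
- $j!\,v^{-j/2}$ for each outside node $v>q$ with $j\ge1$ links to $S$, multiplied by $\sqrt{q/v}$ if $j=1$ and $v$ is unexposed;
- $\sqrt q$ for each stub from $S$ to $[q]\setminus S$;
- $v^{-1/2}$ for each stub from a node $v\in[q]\setminus S$ to $S$.

Numbering the incoming links at each $u\in S$ cancels the factors $r_u!$. It remains to sum over the destinations of $D$ labelled link ends. An end joined to $[q]\setminus S$ has total weight $O(\sqrt q)$. An end joined to an exposed node has total weight $O(\sqrt N)$, and there are at most $D/10$ of these. The sum is therefore at most

$$C^DN^{-D/2}\Big(\frac Nq\Big)^{D/20}D!\,[z^D]\Big\{e^{z^2+\sqrt q\,z}\prod_{q<v\le N}\Big(1+\frac{\sqrt q\,z}{v}+\sum_{j\ge2}\frac{z^j}{v^{j/2}}\Big)\Big\}.$$

At $z=D/(\sqrt q\log(N/q))$, the expression in braces is at most $e^{4D}$. Since $|S|\le D/3$, there are at most $(CN/D)^{D/3}$ choices of $S$ and its degrees. The failure probability is thus at most

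$$\sum_{1\le D\le\eta_1N}\Big[C(N/D)^{1/3}(q/N)^{9/20}\log(N/q)\Big]^D .$$

The bracket is $N^{-7/60+o(1)}$ for $D\le K$. For $D>K$ it is at most $1/2$ if $\eta_1$ is small. The sum tends to zero. ∎

The support of an eigenvector has no exposed node, because the eigenvalue equation would fail there. This proves (b).

Take $\eta_1$ and the corresponding $\eta\le1/5$ small. Let $\varepsilon\le\eta/4$ be a further small constant, to be chosen last. Let $Y(\ell)$ be the set of nodes above $\ell$ with a stub in $[\ell]$. For $\ell\le k$, put

$$V(k,\ell)=\{k+1,\dots,N\}\setminus Y(\ell).$$

Let $H(k,\ell)$ be the network induced on this set, and let $\kappa(k,\ell)$ be the largest multiplicity of its nonzero eigenvalues. By interlacing, deleting one node changes each multiplicity by at most one. Call $x\in\mathbb R^N$ *spread* if each of its level sets misses at least $\eta N$ nodes.

**Lemma 2.** Whp the following holds for all $2\le k\le\varepsilon N$ and all $\lambda$. Suppose that $(Ax)_v=\lambda x_v$ on $V(k,k)$ and that $S=\operatorname{supp}x\setminus[k]$ is nonempty. If $|S|\ge k/4$ or $k\le K$, then $x$ is spread.

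*Proof.* Here $q\ge k$, so an exposed node would lie in $V(k,k)$ and violate the equation. Lemma 1 gives $|S|>\eta N$.

Suppose instead that $x$ equals a nonzero constant outside a set $Z$ with $|Z|<\eta N$. Few nodes lie in or next to $Z\cup[k]$. Among the others, one has $m$ neighbours and another has $m+1$. Their equations give $m=\lambda=m+1$, a contradiction. ∎

We next study multiplicities of order $N$. Consider a unimodular random forest of finite mean degree. Its adjacency operator is almost surely essentially self-adjoint [16], and remains so after a link is cut. Fix $\lambda$, and let $P$ be the projection onto the $\ell^2$ eigenspace. Put $\mathcal S=\{v:Pe_v\ne0\}$, and let $\partial\mathcal S$ be its outer boundary. Call $u\to v$ *active* if, after this link is cut, the branch containing $u$ has an $\ell^2$ eigenfunction for $\lambda$ that is nonzero at $u$. Define

$$s=\mathbb P(o\in\mathcal S),\qquad d=\mathbb P(o\in\partial\mathcal S),\qquad i=\tfrac12\,\mathbb E\big[\deg_{\mathcal S}(o);\,o\in\mathcal S\big].$$

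The following formula is due to Salez [11]. We include a proof because we also need the accompanying facts.

**Lemma 3.** If $u\to v$ is active, no link into $u$ from its own branch is active. All links from $\mathcal S$ to $\partial\mathcal S$ are active, and $\partial\mathcal S$ is the set of nodes receiving at least two active links. Moreover,

$$\mathbb E\|Pe_o\|^2=s-i-d.\tag{3}$$

*Proof.* If $f$ witnesses that $w\to u$ is active, then $(A-\lambda)f=f_we_u$. By self-adjointness, every eigenfunction vanishes at $u$. This argument applies both in the whole tree and in a branch headed by $u$ that contains $w$, and it gives the first claim.

Two active links into a node combine into an eigenfunction of the whole tree, so that node lies in $\partial\mathcal S$. Conversely, an eigenfunction that vanishes at $v$ but not at a neighbour $u$ shows that $u\to v$ is active. The equation at $v$ then supplies a second active link. It also follows that $Pe_u$ and $Pe_v$ are parallel whenever $u,v\in\mathcal S$ are adjacent.

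Let each $u\in\mathcal S$ send to each neighbour the squared norm of $Pe_u/\|Pe_u\|$ on that neighbour's branch. It sends $1-\|Pe_u\|^2$ in total. Two adjacent nodes of $\mathcal S$ exchange total mass one.

Now let $v\in\partial\mathcal S$. For each active $u\to v$, let $1/x_u$ be the least squared norm of a branch eigenfunction equal to one at $u$. The vector $Pe_u$ has least norm among eigenfunctions with its value at $u$, so $u$ sends $x_u/\sum_wx_w$ to $v$. Thus $v$ receives mass one, and mass transport gives (3). ∎

For $\lambda\ne0$, every node of $\mathcal S$ has a neighbour in $\mathcal S$. This is where zero differs from all other eigenvalues. To exploit it, we must bound the number of stubs that a boundary node absorbs on average. Let $n$ be Poisson with random mean $\gamma(\xi^{-1}-1)$, where $\gamma\sim\Gamma(m)$, and put

$$\begin{aligned}G(\xi)&=\mathbb E[(n-R)\mathbf 1_{n\ge2}]\\&=m(\xi^{-1}-1)(1-\xi^{m+1})-R\big[1-(m+1)\xi^m+m\xi^{m+1}\big].\end{aligned}$$

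**Lemma 4.** There is $R\in(2,2m-1)$ with the following property. Let $a:(0,1]\to[0,1]$ be measurable, put $\xi(y)=(1+y^{-1}\int_y^1a)^{-1}$, and suppose $a\le\xi^m$ almost everywhere. Then

$$\int_0^12y\,G(\xi(y))\,dy\le0 .$$

*Proof.* Assume that $a$ is not almost everywhere zero. We have

$$\xi(1-\xi)\le y\xi'\le\xi(1-\xi+\xi^4).$$

So $y$ is a function of $\xi\in(0,1)$, with $d\log y^2/d\log\xi\ge2/(1-\xi+\xi^4)$. Let $p=1+2\xi+3\xi^2+4\xi^3-5\xi^4$ and $Q=\xi^2p$. The identity

$$2(1-\xi^3)p-(1-\xi+\xi^4)p'=2(1-\xi)\xi^3(19+\xi-5\xi^2-15\xi^3)\ge0$$

shows that $y^2/Q$ is nondecreasing in $\xi$. Furthermore,

$$-G'=m\xi^{m-1}(1-\xi)\Big[\sum_{r=1}^{m+1}\xi^{-r}-(R-1)(m+1)\Big]$$

changes sign once, from positive to negative, at some $\xi_0$. Integrating by parts,

$$\int_0^12yG\,dy=\int_0^1(-G')\,y^2\,d\xi\le\frac{y(\xi_0)^2}{Q(\xi_0)}\int_0^1GQ'\,d\xi .$$

Take first $R=2+3(m+2)/5$, which is at most $2m-1$. For $r\ge1$,

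$$\int_0^1\xi^rG\,d\xi=\frac{m(m+1)(m+2)(1/r-3/5)}{(r+1)(r+m+1)(r+m+2)} .$$

It follows that

$$\int_0^1GQ'\,d\xi=\frac{m(m+1)(m+2)}5\int_0^1\xi^{m+1}(1-\xi)^2(2+\xi-3\xi^2-10\xi^3)\,d\xi .$$

For $m=3$, the last integral equals $-37/2520$. Its integrand changes sign once, from positive to negative, so multiplication by $\xi^{m-3}$ keeps the integral negative. By continuity, a slightly smaller $R$ also works. ∎

We now introduce the scales. Let $k_j=\lfloor\varepsilon^{(3/2)^j}N\rfloor$ for $0\le j\le J$, where $J$ is the first index with $k_J\le N^{0.4}$. Then $k_J\ge N^{0.1}-1$. Put $k_{J+1}=K$, $k_{J+2}=2$ and $k_{J+3}=0$. We shall prove that whp, for all $0\le j\le J+1$,

$$\kappa(k_j,\ell)\le k_j/2\qquad\text{for every }\ell\in\{k_{j+1},\dots,k_{J+3}\}.\tag{4}$$

**Lemma 5.** For small $\varepsilon$, (4) holds whp at $j=0$.

*Proof.* First let $\ell\in\{0,k_1\}$. The local limit of $H(k_0,\ell)$ is obtained by deleting nodes at positions at most $\sqrt\varepsilon$. If $\ell=k_1$, we also delete nodes with an older neighbour at a position at most $\varepsilon^{3/4}$. Apply Lemma 3 to this forest with $\lambda\ne0$, counting a deleted root as outside $\mathcal S\cup\partial\mathcal S$. Below, $o_\varepsilon(1)$ tends to zero with $\varepsilon$, uniformly in $\lambda$.

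For $y>\sqrt\varepsilon$, let $a(y)$ be the probability that a node at $y$, reached from an older surviving node, survives and sends it an active link. Put $a=0$ elsewhere. For such a node, and for the root, the number of active links arriving from younger neighbours has the law of $n$ with parameter $\xi(y)$. Since $\mathbb P(n=0)=\xi^m$, Lemma 3 gives $a\le\xi^m$.

Let $e=\mathbb E[n;\,o\in\partial\mathcal S]$. A root with $n\ge2$ lies in $\partial\mathcal S$ if it survives. A boundary root with $n\le1$ contributes negatively to $e-Rd$. As $yG(\xi(y))$ is bounded, deleted roots contribute $o_\varepsilon(1)$ to the integral in Lemma 4. Hence

$$e\le Rd+o_\varepsilon(1).$$

The stubs leaving $\mathcal S$ have density $ms-i$, and each lands in $\partial\mathcal S$ or on a deleted node. By mass transport, $ms-i\le e+o_\varepsilon(1)$. Since $\lambda\ne0$, we have $i\ge s/2$, and (3) gives $s-i\ge d$. Therefore

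$$(2m-1)d\le(2m-1)(s-i)\le ms-i\le Rd+o_\varepsilon(1).$$

Thus $d$ and $ms-i$ are $o_\varepsilon(1)$. As $i\le s$, we obtain $s<\eta$ for small $\varepsilon$.

In fact $s\le\varepsilon/4$. Otherwise, approximate the event $o\in\mathcal S$ by an event depending on a ball of fixed radius. No surviving node outside $\mathcal S$ has exactly one neighbour in $\mathcal S$, and the degree is integrable. Local convergence then produces a set $S\subset V(k_0,\ell)$ with $k_0/4<|S|<\eta N$, for which an arbitrarily small fraction of the nodes of $V(k_0,\ell)\setminus S$ have exactly one link to $S$. Here $q\ge k_0$, and the nodes of $Y(\ell)$ are not exposed. This contradicts Lemma 1.

In a finite network, the multiplicity of $\lambda$ is

$$\sum_v\min_z\|e_v-(A-\lambda)z\|^2 .$$

In the limiting forest, the infimum over finitely supported $z$ is $\|Pe_o\|^2$. So each fixed $\lambda\ne0$ has multiplicity at most $(s+o(1))N\le k_0/3$ whp.

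Only finitely many $\lambda$ need checking. Conjugate eigenvalues have equal multiplicities, and $\operatorname{tr}A^2\le2mN$. An eigenvalue of multiplicity above $k_0/3$ is therefore an algebraic integer of degree at most $4/\varepsilon$, with all conjugates bounded by $\sqrt{8m/\varepsilon}$. These numbers form a finite set independent of $N$. Thus $\kappa(k_0,\ell)\le k_0/3$ whp.

For the remaining $\ell$, the network $H(k_0,\ell)$ arises from $H(k_0,0)$ by deleting at most $|Y(k_2)|$ nodes. By (1) and Chernoff's bound, whp $|Y(k_2)|\le C\varepsilon^{9/8}N\le k_0/6$. ∎

To pass between scales, call $v$ *regular* if $c_0\le g_v\le1/c_0$. Choose $c_0$ so that each node is irregular with probability at most $\eta/8$. Whp, for every $k\ge K$, at most $\eta k/4$ nodes of $[k]$ are irregular. Also, whp $\psi_k(1-\psi_k)\ge1/(2K^2)$ for $2\le k\le K$. In the rest of the proof of (a), we condition on weights having these properties and satisfying (1).

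For $0\le j\le J+1$, write $h=k_{j+1}$ and $\sigma=NF_h$, and let $\ell\in\{k_{j+2},\dots,k_{J+3}\}$. The choice of scales and (1) give

$$\sigma\ge c\sqrt N,\qquad k_j/\sigma\le C\varepsilon^{1/4},\qquad F_\ell/F_h\le C\varepsilon^{1/4}.\tag{5}$$

The *compression* of $A$ to a subspace is its restriction followed by orthogonal projection onto that subspace. The next lemma shows that eigenvectors cannot avoid the neighbours of the oldest nodes.

**Lemma 6.** There is $\delta>0$, independent of $\varepsilon$, such that whp the following holds for all such $j,\ell$ and all $h\le k\le k_j$. Let $\mathcal X$ be the space of vectors supported on $V(k,\ell)$. When $\ell=0$, it may instead be the space of vectors constant on $[k]$. If $\kappa(k,h)\le\delta\sigma$, then every spread eigenvector of the compression of $A$ to $\mathcal X$, with nonzero eigenvalue, has more than $\delta\sigma$ nonzero entries on

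$$W=V(k,\ell)\setminus V(k,h).$$

*Proof.* Reveal which stubs land in $[h]$, and where they land. This determines $W$. Let $W_0$ consist of the nodes $w\in W$ with $w>(1-\eta/4)N$ and exactly one stub in $[h]$. By (1), (5) and Chernoff's bound, $|W_0|\ge c_1\sigma$ and $|W|\le C\sigma$, except with probability $e^{-c\sigma}$. Next reveal all stubs of nodes outside $W$. This determines $H(k,h)$.

Fix $Z\subset W$ with $|Z|\le\delta\sigma$, and reveal its stubs too. The compression to

$$\mathcal X_Z=\{x\in\mathcal X:\ x=0\text{ on }W\setminus Z\}$$

is now known. An eigenvector in $\mathcal X_Z$ violating the lemma lies in one of the at most $N$ eigenspaces of this compression with nonzero eigenvalue. By interlacing, each has dimension at most $2\delta\sigma+1$. The eigenvector must also satisfy $(Ax)_w=0$ for every $w\in W_0\setminus Z$.

Fix a spread $x\in\mathcal X_Z$ and such a $w$. Then $(Ax)_w$ depends only on revealed data and on the stubs of $w$. Reveal all of these stubs except one that is known to miss $[h]$. It lands on $v\in(h,w)$ with probability at least $\phi_v$. Unless $v$ is another target of $w$, we then have $(Ax)_w=x_v+\text{constant}$.

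At least $\eta N/5$ regular nodes of $(h,w)$ avoid both the other targets and any prescribed level set of $x$. Each has $\phi_v\ge c/N$. Hence $(Ax)_w\ne0$ with probability at least a constant $p_0>0$.

Within a given eigenspace, impose the equations $(Ax)_w=0$ one node at a time. While the remaining subspace contains a spread vector, its dimension drops with probability at least $p_0$. For small $\delta$, a spread vector therefore survives with probability at most

$$\mathbb P\big(\mathrm{Bin}(\lfloor c_1\sigma/2\rfloor,p_0)\le2\delta\sigma+1\big)\le e^{-c\sigma},$$

with $c$ independent of $\delta$. There are at most $e^{C\delta\log(1/\delta)\sigma}$ choices of $Z$, and polynomially many choices of $j,\ell,k$ and the eigenspace. A union bound completes the proof. ∎

We also need a Littlewood–Offord estimate of Halász type [17]. Let $\beta_v$ be independent Bernoulli variables with variances at least $\pi$. If the vectors $X_v\in\mathbb R^r$ contain $L$ disjoint bases, then

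$$\sup_t\mathbb P\Big(\sum_v\beta_vX_v=t\Big)\le\big(C/\sqrt{L\pi}\big)^r.\tag{6}$$

To see this, apply Fourier inversion on the discrete group generated by the $X_v$, followed by Hölder's inequality over the $L$ bases. A uniform character takes independent uniform values on a basis, and $\int_0^1e^{-L\pi(1-\cos\theta(u))}du\le C/\sqrt{L\pi}$ when $\theta(u)$ runs uniformly round the circle.

Finally, recall a fact of linear algebra. When a symmetric matrix is bordered by a column that is not orthogonal to its $\lambda$-eigenspace, the multiplicity of $\lambda$ falls by exactly one.

We can now prove (4) by induction. Suppose it holds at some $j\le J$, and fix $\ell\le k_{j+2}$ among the scales. For $h\le k\le k_j$, (5) gives

$$\kappa(k,h)\le3k_j/2\le\delta\sigma .$$

Let $\mu_k$ be the multiplicity of a given $\lambda\ne0$ in $H(k,\ell)$. If $\mu_k>k/4$, some eigenvector has more than $k/4$ nonzero entries. By Lemmas 2 and 6, that eigenvector is nonzero at more than $\delta\sigma$ nodes with a stub in $(\ell,k]$. Call step $k$ *ready* when the eigenspace contains a vector with this last property.

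Reveal the network in decreasing order of $k$. Before step $k$ we know, for each stub of a node above $k$, its target if that exceeds $k$. Otherwise we know only whether the target lies in $[\ell]$ or in $(\ell,k]$. This information determines readiness.

Each stub known to lie in $(\ell,k]$ lands on $k$ independently, with probability $\phi_k/(F_k-F_\ell)\in[\psi_k,2\psi_k]$. Also, $k\in Y(\ell)$ with probability at most $mF_\ell/F_{k-1}$. If $k$ is regular and the step is ready, (5) and (6) with $r=1$ show that $\mu_{k-1}=\mu_k-1$, except with conditional probability

$$C\varepsilon^{1/4}+C\sqrt{k_j/(\delta\sigma)}\le1/100 .$$

The last inequality holds for small $\varepsilon$.

Start at any $k$, with any nonzero eigenvalue of $H(k,\ell)$. Except with probability $e^{-ck}\le e^{-cK}$, at most $k/20$ regular ready steps in $(h,k]$ fail to lower its multiplicity. We may take a union bound over all starting points, eigenvalues and scales. Including irregular nodes, at most $k/10$ ready steps then fail.

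Suppose that $\mu_h>h/2$. Take the largest $k\le k_j$ such that $\mu_v>v/4$ for every $v\in[h,k]$. All steps in $(h,k]$ are ready, so

$$\mu_h\le\mu_k-(k-h)+k/5 .$$

If $k=k_j$, then $\mu_k\le k_j/2$, and the right side is negative because $h<k_j/4$. Otherwise $\mu_k\le k/4+5/4$, and $\mu_h\le0.45h+5/4<h/2$. Both cases are contradictions. This proves (4).

It remains to restore the first $K$ nodes. For $1\le k\le K$, let $M_k$ be the compression of $A$ to the vectors constant on $[k]$. Thus $M_1=A$, and by (4) every nonzero eigenvalue of $M_K$ has multiplicity at most $K/2+1$.

Let $U$ be the set of nodes above $K$ with exactly one stub in $[K]$, and let $U_k\subset U$ consist of those for which this stub lies in $[k]$. Before step $k$, reveal everything except the targets of these particular stubs of $U_k$. This determines $M_k$, and the information increases as $k$ decreases. The indicators $\beta_v$ that the hidden stubs land on $k$ are independent Bernoulli$(\psi_k)$ variables.

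Let $2\le k\le K$, and let $x$ be an eigenvector of $M_k$ with nonzero eigenvalue. It cannot be supported in $[k]$, because the equation at a node of $Y(2)\setminus[k]$ would fail. By Lemma 2 it is spread. By (4) and Lemma 6 with $h=2$, it has at least $c\sqrt N$ nonzero entries on $Y(2)$. The expected number of nodes with two stubs in $[K]$ is $O(K\log N)$. So whp, simultaneously for all $k$,

$$\text{every such eigenvector has at least }c\sqrt N\text{ nonzero entries on }U_k.\tag{7}$$

Property (7) is determined before step $k$, and we count only steps at which it holds.

The matrix $M_{k-1}$ is obtained from $M_k$ by adding the orthogonal direction $e_k-k^{-1}\mathbf 1_{[k]}$. The new border is orthogonal to a $\lambda$-eigenvector $x$ precisely when $(Ax)_k=\lambda x_1$. This equation prescribes the value of $\sum_{v\in U_k}\beta_vx_v$.

Suppose that the eigenspace has dimension at least $r$, where $r\le3$. Choose $r$ independent eigenvectors, and let $X_v\in\mathbb R^r$ list their entries at $v$. By (7), every hyperplane through the origin misses at least $c\sqrt N$ of the $X_v$, $v\in U_k$. We can therefore select $\lfloor c\sqrt N/r\rfloor$ disjoint bases greedily. By (6), the multiplicity fails to fall with conditional probability at most

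$$\theta^r,\qquad\text{where }\theta=CKN^{-1/4}.\tag{8}$$

A nonzero eigenvalue that stays repeated in all of $M_K,\dots,M_1$ must fail to fall at five or more steps, since it starts with multiplicity at most $K/2+1$. The probability that any eigenvalue does so is at most $NK^5\theta^5=o(1)$.

Every other repeated nonzero eigenvalue of $A$ is a simple eigenvalue of some $M_k$, and there are at most $NK$ such pairs $(k,\lambda)$. To reach multiplicity four, it must then make the transitions $1\to2$, $2\to3$ and $3\to4$. By (8), the probability that any eigenvalue does this is at most

$$NK^4\theta^{1+2+3}=N^{-1/2+o(1)} .$$

The expected number of transitions $1\to2$ is at most $NK\theta=O(N^{3/4}\log^4N)$. Markov's inequality completes the proof of (a).

For (c), take $m=3$ and $\lambda=0$ on the full Pólya point tree. Restricting a null function to the nodes at even distance from $u$ gives another null function, so $Pe_u$ is supported on those nodes. Adjacent nodes thus have orthogonal projections, which cannot be parallel, and so $i=0$.

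For any set $I$ with neighbourhood $\Gamma(I)$, the nullity of $A$ is at least $|I|-|\Gamma(I)|$. Approximating $\mathcal S$ locally and using (3), we find that whp the nullity is at least $(\mathbb E\|Pe_o\|^2-o(1))N$. To bound this expectation, we adapt an argument of Bordenave, Lelarge and Salez [5]. Suppose that $\omega\ge0$ and $B\in[0,1]$ satisfy, with $\xi=1/(1+\omega)$,

$$y\omega=\int_y^1a,\qquad yB=\int_0^yb,\qquad a=(1-B)^2\xi^3,\qquad b=(1-B)^3\xi^4.\tag{9}$$

Give each branch, headed by a node at $y$, an independent Bernoulli variable $X^{(0)}$. Its mean is $a(y)$ if the head was reached from an older node, and $b(y)$ otherwise. Recursively define

$$X_u^{(r+1)}=\Big(1+\sum_{v}\frac1{\Sigma_v}\Big)^{-1},\qquad \Sigma_v=\sum_wX_w^{(r)},$$

where $v$ runs over the children of $u$ and $w$ over the children of $v$. By (9), the probability of a positive value in a branch stays equal to $a(y)$ or $b(y)$. Hence $X^{(1)}$ is stochastically at most $X^{(0)}$, and by monotonicity the branch laws decrease with $r$.

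Replacing all initial values by one increases the value at the root. It then equals the reciprocal of the least squared norm of a function that is one at $o$ and solves the null equations at distances below $2r$. Taking weak limits of the minimizers gives

$$\limsup_r\mathbb EX_o^{(r)}\le\mathbb E\|Pe_o\|^2 .$$

Let $X_{o\to v}$ denote the value at $o$ with the branch of $v$ removed. The recursion gives

$$\mathbf 1\{X_o^{(r+1)}>0\}-X_o^{(r+1)}=\sum_{v\sim o}\mathbf 1\{\Sigma_v>0\}\,\frac{X^{(r+1)}_{o\to v}}{X^{(r+1)}_{o\to v}+\Sigma_v}.$$

When we sum over links at the root, the two positions have the symmetric intensity $2m\,dy\,dy'$. Given the positions, the two branches are independent and have the usual branch laws. Replacing $X^{(r+1)}_{o\to v}$ by $X^{(r)}_{o\to v}$ therefore increases the expectation. Exchanging the two ends turns it into the probability that $o$ has at least two neighbours with positive value. With $f=(1-B)^3\xi^3$, this yields

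$$\mathbb E\|Pe_o\|^2\ge\int_0^12y\,(2f+3\omega b+3Ba)\,dy-1=2\big(1-B(1)\big)^3-1.\tag{10}$$

The equality holds because, by (9), the integrand is the derivative of $2y^2f$.

System (9) can be solved through a linear equation. Let

$$Z''=-\frac{t^2Z}{(1-t)^2},\qquad Z(0)=0,\qquad Z'(0)=1,$$

and let $t_1$ be the first zero of $Z'$. It lies in $(0,1)$, since otherwise $\int_0^1t^2Z/(1-t)^2\,dt$ would be both infinite and at most one. For $0<t\le t_1$, put

$$y=\frac{\alpha Z}{1-t},\qquad y\omega=\alpha Z',\qquad1-B=t(1+\omega),$$

with $\alpha$ chosen so that $y(t_1)=1$. Then $dy/dt=y(1+\omega)/(1-t)$, $a=t^2\xi$ and $b=t^3\xi$. Differentiation verifies (9), and $1-B(1)=t_1$.

Suppose that $t_1\le0.795$, and put

$$\Delta(t)=\int_0^t\frac{(t-u)u^3}{(1-u)^2}\,du=\sum_{r\ge0}\frac{(r+1)\,t^{r+5}}{(r+4)(r+5)} .$$

Direct integration gives $\Delta(0.795)/0.795<0.12$. The arithmetic–geometric mean inequality, applied to the first five terms, gives $\Delta\ge0.32t^7$. On $[0,t_1]$, the bound $Z\le t$ implies $Z\ge t-\Delta\ge0.88t$, which in turn implies $Z\le t-0.88\Delta\le t-0.28t^7$. Consequently

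$$1=\int_0^{t_1}\frac{t^2Z}{(1-t)^2}\,dt\le\int_0^{0.795}\frac{t^3-0.28t^9}{(1-t)^2}\,dt<1.030-0.28\times0.135<1 .$$

Here the $t^3$ term is integrated exactly, and the $t^9$ term is bounded using

$$\int_0^t\frac{u^9}{(1-u)^2}\,du\ge\frac{t^{10}}{(1-t)(10-8t)},$$

which follows by differentiation. This contradiction shows that $t_1>0.795$. The right side of (10) therefore exceeds $0.0049$, which proves (c).

In summary, a BA network with $m\ge3$ can be highly degenerate only at zero. A null function may live on mutually unlinked nodes, each sending only $m$ stubs to the boundary of its support. At any other eigenvalue, the support consists of connected pieces that send at least $2m-1$ stubs each, which is more than the boundary can absorb on average. The hubs then reduce the remaining multiplicities to at most three. At $m=3$, the zero degeneracy is extensive even though every linear relation among the rows involves a macroscopic part of the network, so it is not caused by local duplication.

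Two questions remain open here. We have not shown that every nonzero eigenvalue is simple, since (8) is too weak to exclude multiplicities two and three. The case $m=2$ is also not covered, since Lemmas 1 and 4 use $m\ge3$.
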